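\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|_{\infty}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator*{\opt}{opt}
\DeclareMathOperator{\osc}{osc}

\title[A short smoothed analysis of policy iteration and value iteration]{A short smoothed analysis of policy iteration and value iteration for deterministic games on arbitrary graphs}
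\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loff and Skomra recently proved that several policy iteration and value iteration algorithms solve deterministic discounted and mean-payoff games in smoothed polynomial time, whatever the game graph. We give a short and elementary proof of their theorem, for the same algorithms and with smaller bounds.

The probabilistic part of the proof is one integral, which uses only that the noise density is bounded, even and unimodal. The deterministic part is one change of variables, which confines all the iterations to a fixed box, followed by a maximum principle. Besides the classical optimality equations, the iteration bounds rely only on the known estimates for policy iteration at a fixed discount factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Games and algorithms}

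Two players, Max and Min, push a token forever along the edges of a weighted directed graph with $n$ vertices and $m$ edges. The owner of the current vertex picks the next edge, and Min pays its weight to Max. A \emph{mean-payoff game} is scored by the long-run average of the payments, and a \emph{discounted game} by their discounted sum.

The two traditional ways of solving these games are \emph{policy iteration}, which keeps improving a choice of one edge per vertex, and \emph{value iteration}, which keeps updating a real vector by looking one move ahead. Their standard versions take exponential time in the worst case. Very recently, worst-case polynomial algorithms of high degree have been announced for mean-payoff games; see Comin~\cite{Comin} and the work of OpenAI and of Hajiaghayi and Mittal discussed there. These are different algorithms, and their analysis does not bound the running time of the iterations studied here.

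\subsection{Smoothed analysis and the previous results}

Smoothed analysis~\cite{ST} measures the running time of an algorithm on an arbitrary input to which a little noise has been added. Loff and Skomra~\cite{LS24} first carried it out for policy iteration on ergodic graphs, where all vertices have the same value. In~\cite{LS26} they removed this restriction and added value iteration.

\begin{theorem}[{main theorem of \cite{LS26}}]\label{thm:informal}
Take a deterministic discounted or mean-payoff game on any graph, with weights in $[-1,1]$, and add independent $\mathcal N(0,\rho^2)$ noise to the weights. With probability at least $1-\eps$, the game is solved in time $\poly(n,1/\rho,1/\eps)$ by the policy iteration algorithm of~\cite{LS24}, and also by a value iteration algorithm.
\end{theorem}

This combines Theorems~1.2 and~1.3 of~\cite{LS26}. The precise form, Theorem~8.13 there, gives explicit bounds for five algorithms.

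Independently, Asadi, Chatterjee and Luo~\cite{ACL} proved a smoothed polynomial bound for a similar policy iteration algorithm. They do not treat value iteration. They do allow more general noise, and they bound the expected running time. These two extensions are not part of Theorem~\ref{thm:informal}, and we do not pursue them.

\subsection{Our result}

We reprove Theorem~\ref{thm:informal} together with all five explicit bounds (Theorem~\ref{thm:main}). The table below gives the numbers of iterations or switches, with $\kappa=1/(\eps\rho)$ and logarithms omitted. Since $m\le n^2$, every bound improves. Remark~\ref{rem:compare} checks this with the logarithms included.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Algorithm & \cite{LS26} & This paper\\
\hline
Krasnoselskii--Mann iteration & $n^7m\kappa^2$ & $n^3m\kappa$\\
Halpern iteration & $n^6m\kappa^2$ & $n^3m^{3/2}\kappa^{3/2}$\\
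Zwick--Paterson/Halpern iteration & $n^{7/2}m^{1/2}\kappa$ & $n^2m\kappa$\\
Policy iteration, Howard's rule & $n^7m^3\kappa^2$ & $n^4m^4\kappa^2$\\
Policy iteration, Dantzig's rule & $n^{13/2}m^{7/2}\kappa$ & $n^5m^4\kappa$\\
\hline
\end{tabular}
\end{center}

\subsection{Our proof versus the previous proofs}

All three proofs follow the plan of~\cite{LS24}: the noise makes the optimality inequalities hold with room to spare, and this makes the algorithms fast. We shorten both halves of the plan.

\begin{description}
\setlength\itemsep{0.4em}
\item[Simplification 1] \emph{One integral.} From \cite[Lemma~5.10 and Proposition~8.3]{LS26}, where it was inspired by work on the simplex method such as~\cite{DH}, we take the idea of translating the cone of each pair of policies into itself. Up to a rescaling, we also take their translation vectors. Loff and Skomra compare each cone with its own translate. For Gaussian noise, this calls for the Gaussian shift inequality, estimates of Mills' ratio, and a count of the cones. We instead bound all the translated densities from below by a single function and integrate it (Lemma~\ref{lem:shift}). The same step does the work of the two separation arguments of~\cite{ACL}, one for suboptimal edges and one for distinct values.

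\item[Simplification 2] \emph{One change of variables.} We measure every iterate from an invariant half-line of the Shapley operator, and all of them then stay in one box (Lemma~\ref{lem:frame}). Such half-lines go back to Kohlberg~\cite{Kohlberg}; see also~\cite{LR} for related estimates with one player. This replaces the separate growth estimates for three iterations in \cite[Section~6]{LS26}.

\item[Simplification 3] \emph{A maximum principle.} To show that an approximate solution reveals the exact policies, we follow the optimal edges from its largest and its smallest coordinate until the two paths reach a common vertex (Lemma~\ref{lem:max}). In~\cite{LS26}, this step rests on the connectedness of the set of biases, the uniqueness of the bias, and a perturbation argument. Our lemma also settles discounted games in a few lines, where \cite{LS26} has a further three-case analysis and \cite{ACL} differentiates the value in the discount factor. The disjointness of the translated cones follows at once.
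\end{description}

We also need no general convergence theorem for non-expansive maps. The two rates that we use are proved directly.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:margin} contains the deterministic lemmas, and Section~\ref{sec:algorithms} applies them to the algorithms. Section~\ref{sec:prob} contains the probabilistic argument and the main theorem. A reader interested only in policy iteration can skip Sections~\ref{sec:km}--\ref{sec:zph}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definition of the games}

The graph is $(V,E)$, with $V=V_{\mathrm{Max}}\uplus V_{\mathrm{Min}}$, $|V|=n\ge2$ and $|E|=m$. It may have loops, but has no parallel edges and no sinks. The weights are $r\in\R^E$, and we put $R\coloneqq\max r-\min r$. At a vertex $i$ of Max, we set $\theta_i=1$ and read $\opt$ as $\max$. At a vertex of Min, we set $\theta_i=-1$ and read $\opt$ as $\min$.

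A play with successive weights $r_0,r_1,\dots$ pays $\liminf_N\frac1N\sum_{k<N}r_k$ in the mean-payoff game, and $(1-\gamma)\sum_k\gamma^kr_k$ in the game with discount factor $\gamma\in[0,1)$. We write a \emph{pair of policies} as one map $\pi\colon V\to V$ with $(i,\pi(i))\in E$ for all $i$. It is \emph{optimal} if, from every initial vertex, neither player gains by deviating alone. Solving a game means finding an optimal pair. Time is counted in arithmetic operations. A given pair can be tested for optimality in time $O(mn)$, by computing extreme cycle means~\cite{ZP} or, with discounting, by looking for an improving edge.

\begin{definition}[Basins]
The \emph{basins} of $\pi$ are the weakly connected components of the graph with edges $(i,\pi(i))$. We call these edges \emph{chosen}. Any other edge of $E$ is \emph{inner} if its ends lie in the same basin, and \emph{crossing} otherwise.
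\end{definition}

A basin contains exactly one cycle of chosen edges. From anywhere in the basin, $\pi$ leads to any given vertex of that cycle in at most $n-1$ steps.

\subsection{Preliminaries on the Shapley operator and the GKK theorem}

The \emph{Shapley operator} $F\colon\R^V\to\R^V$ is
\[
F(x)_i\coloneqq\opt_{j\colon(i,j)\in E}\{r_{ij}+x_j\}.
\]
Every operator of this form is non-expansive in the supremum norm. A vector $x$ \emph{induces} $\pi$ if $j=\pi(i)$ attains the optimum for every $i$.

\begin{theorem}[\cite{Shapley}]\label{thm:shapley}
Let $x^{(\gamma)}$ be the fixed point of the contraction $\gamma F$. A pair of policies is optimal for the discount factor $\gamma$ if and only if $x^{(\gamma)}$ induces it.
\end{theorem}

In this notation, the discounted value is $(1-\gamma)F(x^{(\gamma)})$.

\begin{definition}[Certificate]
A \emph{certificate} for $\pi$ is a pair $(\lambda,u)\in\R^V\times\R^V$ such that the numbers
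\[
g_{ij}\coloneqq\theta_i(\lambda_i-\lambda_j),\qquad c_{ij}\coloneqq\theta_i(\lambda_i+u_i-r_{ij}-u_j)
\]
are nonnegative on all edges and vanish on chosen edges.
\end{definition}

\begin{theorem}[\cite{GKK}]\label{thm:gkk}
For every $r\in\R^E$, some pair of policies has a certificate.
\end{theorem}

A pair with a certificate is optimal in the mean-payoff game. Indeed, if Max follows $\pi$, then every edge played satisfies $\lambda_j\ge\lambda_i$ and $r_{ij}\ge\lambda_i+u_i-u_j$. So the payoff from a vertex $i_0$ is at least $\lambda_{i_0}$, and symmetrically for Min.

The vector $\lambda$ is constant on each basin. Summing $\lambda_i+u_i-u_j=r_{ij}$ around the cycle of the basin shows that the constant is the mean weight of this cycle. In particular, $|r_{ij}-\lambda_i|\le R$ on every edge.

\section{Games with a margin}\label{sec:margin}

The following notion is the slack of~\cite{LS26}, except that we ask $n$ times less of the crossing edges.

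\begin{definition}[Margin $s$ and horizon $T$]
Let $s>0$. A pair $\pi$ has \emph{margin} $s$ if it has a certificate with $c_{ij}\ge s$ on inner edges and $g_{ij}\ge s/n$ on crossing edges. The corresponding \emph{horizon} is $T\coloneqq2+\lceil2n^2R/s\rceil$.
\end{definition}

Throughout this section and the next, $\pi$ is a pair with margin $s$.

\begin{lemma}\label{lem:short}
The certificate can be chosen so that $y^0\coloneqq-u$ lies in the box $Q\coloneqq[0,nR]^V$.
\end{lemma}
\begin{proof}
Sort the coordinates of $u$, and suppose that two consecutive ones differ by more than $R$. Lower all the coordinates above this jump by the same amount, until the jump equals $R$. Only the edges that span the jump are affected. A chosen edge has $|u_i-u_j|=|r_{ij}-\lambda_i|\le R$, so each basin lies on one side of the jump, and the affected edges are crossing. On such an edge, $c_{ij}\ge0$ forced $\theta_i(u_i-u_j)>R$ before the change. Hence $\theta_i(u_i-u_j)\ge R$ after it, and $c_{ij}\ge0$ still holds. Treat every jump in this way, and then add a constant to $u$.
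\end{proof}

Fix such a certificate. We shall write vectors as $x=u+t\lambda+y$, with $t\ge0$. Thus $x=0$ corresponds to $t=0$ and $y=y^0$. On every edge,
\[
r_{ij}+x_j=u_i+(t+1)\lambda_i+y_j-\theta_i(c_{ij}+tg_{ij}).
\]
Therefore
\begin{equation}\label{eq:frame}
F(u+t\lambda+y)=u+(t+1)\lambda+G_t(y),\qquad G_t(y)_i\coloneqq\opt_{j\colon(i,j)\in E}\{y_j-\theta_i(c_{ij}+tg_{ij})\},
\end{equation}
and the same edges attain the optimum in $F$ and in $G_t$. Let $G$ be the operator obtained from $G_t$ by leaving out the crossing edges. It does not depend on $t$, because $g_{ij}=0$ inside a basin. For a basin $S$, we write $\osc_S(y)\coloneqq\max_Sy-\min_Sy$.

\begin{lemma}\label{lem:frame}
Let $y\in Q$ and $t\ge0$.
\begin{enumerate}
\item[(i)] We have $G_t(y)\in Q$. If $t\ge T/2$, then $G_t(y)=G(y)$.
\item[(ii)] If $t\ge T/2$ and $\osc_S(y)<s$ for every basin $S$, then $u+t\lambda+y$ induces only $\pi$.
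\item[(iii)] If $a\le y\le b$ on a basin $S$, then for all $i\in S$,
\begin{equation}\label{eq:squeeze}
\min\{y_{\pi(i)},a+s\}\le G(y)_i\le\max\{y_{\pi(i)},b-s\}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, consider a vertex $i$ of Max. In $G_t(y)_i$, the chosen edge contributes $y_{\pi(i)}\ge0$. An inner edge contributes at most $y_j-s$. A crossing edge contributes at most $nR-ts/n$, which is negative for $t\ge T/2$. All three claims follow.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
If $y\in Q$, $t\ge T/2$ and $\norm{G(y)-y}\le nR/T$, then $u+t\lambda+y$ induces only $\pi$.
\end{lemma}
\begin{proof}
Put $\eta\coloneqq s/(2n)\ge nR/T$. Let $a$ and $b$ be the minimum and the maximum of $y$ on a basin $S$, and let $o$ be a vertex of its cycle. If $i\in S$ and $y_i\ge b-k\eta$ with $k<n$, then $G(y)_i\ge b-(k+1)\eta>b-s$. So \eqref{eq:squeeze} gives $y_{\pi(i)}\ge b-(k+1)\eta$. Following $\pi$ from a maximizer to $o$, we get $y_o\ge b-(n-1)\eta$. Symmetrically, $y_o\le a+(n-1)\eta$. Hence $b-a<s$, and Lemma~\ref{lem:frame}(ii) applies.
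\end{proof}

\section{Algorithms whose complexity is bounded by the horizon}\label{sec:algorithms}

The algorithms in this section are those of~\cite{LS26}. None of them knows $s$ or $T$. They stop when a pair of policies passes the optimality test, which the value iterations apply to an induced pair once every $n$ steps.

\subsection{Krasnoselskii--Mann iteration}\label{sec:km}

This is the sequence $x^0=0$, $x^{k+1}=\frac12x^k+\frac12F(x^k)$. It is well known that the averaging amounts to making the token lazy; see, e.g., \cite{AGNT,LS26}. We combine this view with the classical coupling of two independent walks.

\begin{proposition}\label{prop:km}
For all $k\ge6nT$, the Krasnoselskii--Mann iterate $x^k$ induces only $\pi$.
\end{proposition}
\begin{proof}
Write $x^k=u+\frac k2\lambda+y^k$. By \eqref{eq:frame}, $y^{k+1}=\frac12y^k+\frac12G_{k/2}(y^k)$. So $y^k\in Q$, and $G_{k/2}$ can be replaced by $G$ once $k\ge T$. Fix $k\ge T$ and a basin $S$, and let $a$ and $b$ be the minimum and the maximum of $y^k$ on $S$. By \eqref{eq:squeeze}, all later iterates lie in $[a,b]$ on $S$. We claim that if $b-a\ge s$, then $\osc_S$ drops by at least $s/2$ within $5n^2$ steps. Such a drop can occur at most $2nR/s\le T/n$ times. So the claim gives $\osc_S<s$ from step $T+5nT$ on, and Lemma~\ref{lem:frame}(ii) applies.

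To prove the claim, define for $i,j\in S$ and $l\ge0$
\[
z_l(i,j)\coloneqq\max\{0,\;y^{k+l}_i-y^{k+l}_j-(b-a-s)\}.
\]
Then $z_0\le s$ and $z_l(i,i)=0$. With $y=y^{k+l}$, the number $y^{k+l+1}_i-y^{k+l+1}_j$ is the average of four differences, between $y_i$ or $G(y)_i$ and $y_j$ or $G(y)_j$. By \eqref{eq:squeeze}, each is at most $\max\{y_{i'}-y_{j'},\,b-a-s\}$ for the corresponding pair $(i',j')\in\{i,\pi(i)\}\times\{j,\pi(j)\}$. Thus $z_{l+1}(i,j)$ is at most the average of the four numbers $z_l(i',j')$. Now start two independent tokens at $i$ and $j$, each of which either waits or follows $\pi$ with probability $\frac12$ at every step. By induction on $l$,
\[
z_l(i,j)\le s\cdot\Prob(\text{the tokens have not met by time }l).
\]
Both tokens are on the cycle after at most $4n$ steps in expectation. If the cycle has length $q$, their offset $d$ then changes by $+1$ or $-1$ with probability $\frac14$ each. By the gambler's ruin formula, it reaches $0$ or $q$ in expected time $2d(q-d)\le n^2/2$. The expected meeting time is therefore at most $4n+n^2/2\le5n^2/2$. Markov's inequality gives $z_{5n^2}\le s/2$, which is the claim.
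\end{proof}

\subsection{Halpern iteration}

This is the sequence $x^0=0$, $x^k=\beta_kF(x^{k-1})$, where $\beta_k=\frac k{k+2}$. The recursion in the next proof is the usual one for this method~\cite{SS}.

\begin{proposition}\label{prop:halpern}
For all $k\ge6T^{3/2}$, the Halpern iterate $x^k$ induces only $\pi$. If the iteration is run on the graph without its crossing edges, then this holds for all $k\ge8T$.
\end{proposition}
\begin{proof}
Write $x^k=u+\frac k3\lambda+y^k$. Since $\beta_k(\frac{k-1}3+1)=\frac k3$, equation \eqref{eq:frame} gives
\[
y^k=\beta_kG_{(k-1)/3}(y^{k-1})+(1-\beta_k)y^0\in Q.
\]
For $k>K$, the operator here can be replaced by $G$, where $K=2T$ in the first case and $K=0$ in the second. For such $k$,
\[
y^{k+1}-y^k=\beta_k\bigl(G(y^k)-G(y^{k-1})\bigr)+\tfrac2{(k+2)(k+3)}\bigl(G(y^k)-y^0\bigr).
\]
So $d_k\coloneqq\norm{y^{k+1}-y^k}$ satisfies $(k+1)(k+2)d_k\le k(k+1)d_{k-1}+2nR$. Summing and using $d_K\le nR$, we get $k^2d_k\le nR((K+2)^2+2k)$. Moreover, $\norm{G(y^k)-y^{k+1}}\le(1-\beta_{k+1})nR\le2nR/k$. Hence
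\[
\norm{G(y^k)-y^k}\le nR\Bigl(\frac{(K+2)^2}{k^2}+\frac4k\Bigr).
\]
In both cases this is at most $nR/T$ in the stated range of $k$, and Lemma~\ref{lem:max} applies.
\end{proof}

\subsection{The Zwick--Paterson/Halpern iteration}\label{sec:zph}

This algorithm keeps a set of edges $A$, initially $E$, and computes the sequence $w^0=0$, $w^k=F(w^{k-1})$ of~\cite{ZP} on the full graph. In its $k$th iteration, it deletes from $A$ all the edges with $|w^k_i-w^k_j|>2nR$. It then makes one Halpern step on the graph $(V,A)$, restarting the Halpern sequence from $0$ if an edge has just been deleted.

\begin{proposition}\label{prop:zph}
The Zwick--Paterson/Halpern algorithm stops within $10T+n$ iterations.
\end{proposition}
\begin{proof}
By \eqref{eq:frame} and Lemma~\ref{lem:frame}(i), $w^k-k\lambda\in u+Q\subseteq[-nR,nR]^V$. So $|w^k_i-w^k_j|$ is within $2nR$ of $kg_{ij}$. An edge inside a basin is therefore never deleted. A crossing edge is deleted by iteration $2T$, as $2Ts/n>4nR$. After the last deletion, the second case of Proposition~\ref{prop:halpern} applies, and a test succeeds within $8T+n$ further iterations.
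\end{proof}

\subsection{Policy iteration with an increasing discount factor}

\begin{proposition}\label{prop:discount}
If $\frac1{1-\gamma}\ge T$, then $\pi$ is the only optimal pair for the discount factor $\gamma$. In particular, for given weights, at most one pair has margin $s$.
\end{proposition}
\begin{proof}
Let $t\coloneqq\frac\gamma{1-\gamma}\ge T-1\ge T/2$. The contraction $y\mapsto\gamma G(y)+(1-\gamma)y^0$ maps $Q$ into itself, so it has a fixed point $y\in Q$. Since $\gamma(t+1)=t$, equation \eqref{eq:frame} shows that $u+t\lambda+y$ is fixed by $\gamma F$, and so equals $x^{(\gamma)}$. Finally, $\norm{G(y)-y}=(1-\gamma)\norm{G(y)-y^0}\le nR/T$. Apply Lemma~\ref{lem:max} and Theorem~\ref{thm:shapley}.
\end{proof}

In round $l=1,2,\dots$, the algorithm \textsc{IncreasingDiscountPI} solves the game with discount factor $1-2^{-l}$ by policy iteration. It stops if the pair that it finds is optimal in the mean-payoff game. The variant \textsc{IncreasingDiscountPI2}, for a target discount factor $\bar\gamma$, uses $\min\{1-2^{-l},\bar\gamma\}$ in round $l$ and tests optimality for $\bar\gamma$.

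Within a round, one player makes improvement steps, called \emph{switches}. After each of them, the other player computes a best response by switches of the same kind. Howard's rule takes the best improving edge at every vertex, and Dantzig's rule takes the best one overall. We use the following worst-case bounds.

\begin{theorem}[\cite{HMZ,JWY,HKZ}]\label{thm:fixed}
Let $h=\frac1{1-\gamma}$. From any initial policies, in a discounted game with one or two players, the first player makes $O(mh\log(nh))$ switches under Howard's rule~\cite{HMZ} and $O(mnh\log(nh))$ under Dantzig's rule~\cite{JWY}. In a deterministic one-player game, Dantzig's rule makes $O(m^2n^2\log^2n)$ switches~\cite{HKZ}.
\end{theorem}

\begin{corollary}\label{cor:pi}
Counting both players, each of the two algorithms makes $O(m^2T^2\log^2(nT))$ switches under Howard's rule and $O(m^3n^3\log^2n\cdot T\log(nT))$ switches under Dantzig's rule.
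\end{corollary}
\begin{proof}
Consider the first round $l$ with $2^l\ge T$. Either it uses the target discount factor, or, by Proposition~\ref{prop:discount}, it returns $\pi$, which is optimal for all larger discount factors and for the mean payoff. So there is no later round. The cost of a round is at most the product of the bounds for the two players. Sum these products over $h=2,4,\dots,2^l<2T$.
\end{proof}

\section{Probabilistic analysis of the margin}\label{sec:prob}

Let $r=\bar r+\xi$, where $\bar r\in\R^E$ is fixed. We assume that the coordinates of $\xi$ are independent, with a density $f$ that is even, non-increasing on $[0,\infty)$, and bounded by $\phi$. Gaussian, Laplace and uniform noise all qualify.

\begin{lemma}\label{lem:shift}
Suppose that finitely many Borel sets $A_\pi$ cover $\R^E$ up to a null set, and that their translates $A_\pi+v^\pi$ are pairwise disjoint, where $\norm{v^\pi}\le\delta$. Then $r$ lies in one of the translates with probability at least $1-2m\phi\delta$.
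\end{lemma}
\begin{proof}
The density $p$ of $r$ satisfies $p(x+v^\pi)\ge\prod_ef(|x_e-\bar r_e|+\delta)$, whatever $\pi$ is. So the probability is
\[
\sum_\pi\int_{A_\pi}p(x+v^\pi)\,dx\ge\int_{\R^E}\prod_ef(|x_e-\bar r_e|+\delta)\,dx=\prod_e\Prob(|\xi_e|>\delta)\ge1-2m\phi\delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:margin}
For every $s>0$, some pair of policies has margin $s$ with probability at least $1-4m\phi s$.
\end{proposition}
\begin{proof}
A \emph{ranking} of $\pi$ is a map $\ell\colon V\to\{1,\dots,n\}$ that is constant on basins and has $\theta_i(\ell_i-\ell_j)\ge1$ on crossing edges. Consider only the pairs $\pi$ that have a ranking, and fix one ranking for each. Let $A_\pi$ be the set of weights for which $\pi$ has a certificate. It is a projection of a polyhedral cone, and hence closed.

These sets cover $\R^E$ up to a null set. Indeed, outside finitely many hyperplanes, distinct cycles have distinct mean weights. The vector $\lambda$ given by Theorem~\ref{thm:gkk} then takes distinct values on distinct basins, so $i\mapsto|\{j\colon\lambda_j\le\lambda_i\}|$ is a ranking.

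Now define
\[
v^\pi_{ij}\coloneqq\frac sn\,\ell_i-s\,\theta_i\mathbf 1_{j\ne\pi(i)},\qquad\text{so that }\norm{v^\pi}\le2s.
\]
Given weights in $A_\pi$ with a certificate $(\lambda,u)$, add $v^\pi$ to the weights and $\frac sn\ell$ to $\lambda$. This raises $c_{ij}$ by $s$ on the edges that are not chosen, and raises $g_{ij}$ by at least $s/n$ on crossing edges. All the other $c_{ij}$ and $g_{ij}$ are unchanged. Thus $\pi$ has margin $s$ throughout $A_\pi+v^\pi$. The translates are disjoint by Proposition~\ref{prop:discount}, and Lemma~\ref{lem:shift} applies with $\delta=2s$.
\end{proof}

One case of Theorem~\ref{thm:informal} remains, namely value iteration for a given discount factor $\gamma$. Here we run the ordinary iteration $x^0=0$, $x^k=\gamma F(x^{k-1})$ side by side with the Krasnoselskii--Mann iteration, and test the pairs that they induce for optimality in the discounted game. We call this the \emph{paired iteration}.

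\begin{lemma}\label{lem:gap}
Fix $\gamma\in[0,1)$ and $s>0$. With probability at least $1-2m\phi s$, every $x$ with $\norm{x-x^{(\gamma)}}<s/2$ induces only an optimal pair for the discount factor $\gamma$.
\end{lemma}
\begin{proof}
Let $A_\pi$ be the closed set of weights for which $x^{(\gamma)}$ induces $\pi$, and let $v^\pi_{ij}\coloneqq-s\,\theta_i\mathbf 1_{j\ne\pi(i)}$. Adding $v^\pi$ to weights in $A_\pi$ does not change $x^{(\gamma)}$. It makes each chosen edge better than its competitors by at least $s$ in $F(x^{(\gamma)})$. So the translates are disjoint, and the conclusion holds on each of them. Apply Lemma~\ref{lem:shift} with $\delta=s$.
\end{proof}

We can now prove Theorem~\ref{thm:informal} in its quantitative form.

\begin{theorem}\label{thm:main}
Fix a game graph, $\bar r\in[-1,1]^E$, $\rho>0$ and $0<\eps<1$. Let $r\sim\mathcal N(\bar r,\rho^2I)$, and put
\[
H\coloneqq\frac{n^2m}\eps\Bigl(\frac1\rho+\sqrt{\log\frac{4m}\eps}\Bigr).
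\]
With probability at least $1-\eps$, all of the following algorithms solve the mean-payoff game:
\begin{enumerate}
\item the Krasnoselskii--Mann iteration, in $O(nH)$ iterations;
\item the Halpern iteration, in $O(H^{3/2})$ iterations;
\item the Zwick--Paterson/Halpern algorithm, in $O(H)$ iterations;
\item \textup{\textsc{IncreasingDiscountPI}} with Howard's rule, in $O(m^2H^2\log^2H)$ switches;
\item \textup{\textsc{IncreasingDiscountPI}} with Dantzig's rule, in $O(m^3n^3\log^2n\cdot H\log H)$ switches.
\end{enumerate}
On the same event, \textup{\textsc{IncreasingDiscountPI2}} solves the discounted game within the bounds \textup{(4)} and \textup{(5)}, for every discount factor. For each fixed discount factor, the paired iteration solves it in $O(nH+H\log H)$ iterations with probability at least $1-\eps$.
\end{theorem}
\begin{proof}
We can take $\phi=1/(2\rho)$. Let $s\coloneqq\eps\rho/(6m)$ and $W\coloneqq1+\rho\sqrt{2\log(4m/\eps)}$. The failure probabilities in Proposition~\ref{prop:margin} and Lemma~\ref{lem:gap} add up to at most $\eps/2$. The tail bound $\Prob(|\xi_e|>a\rho)\le2e^{-a^2/2}$ gives $\Prob(\norm r>W)\le\eps/2$.

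If some pair has margin $s$ and $\norm r\le W$, then $T\le3+4n^2W/s=O(H)$. Since $n\le H$, all the claims except the last follow from Propositions~\ref{prop:km}--\ref{prop:zph} and Corollary~\ref{cor:pi}.

Consider the paired iteration. If $\frac1{1-\gamma}\ge T$, then its Krasnoselskii--Mann half succeeds in $O(nT)$ steps, by Propositions~\ref{prop:km} and~\ref{prop:discount}. Otherwise, its other half satisfies
\[
\norm{x^k-x^{(\gamma)}}\le\gamma^k\norm{x^{(\gamma)}}\le e^{-k/T}\,TW.
\]
This is below $s/2$ for $k>T\log(2TW/s)=O(H\log H)$, and Lemma~\ref{lem:gap} applies.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem~8.13 of~\cite{LS26} assumes $\rho,\eps<0.3$. Put
\[
\Lambda\coloneqq n^{7/2}\sqrt{m\log n\log m}\;\frac{(\log\frac1\eps)^{3/2}}{\eps\rho},\qquad L\coloneqq\log n\,\log m\,\log\tfrac1\eps\,\log\tfrac1\rho.
\]
Its five bounds are then, in the same order,
\[
O(\Lambda^2),\qquad O(\Lambda^2/n),\qquad O(\Lambda),\qquad O(m^2\Lambda^2L^3),\qquad O(m^3n^3\log^2n\cdot\Lambda L^2).
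\]
Since $m\le n\sqrt m$, we have $H=O(\Lambda/\sqrt n)$. Also $\log H=O(L)$, and both $nH$ and $H^{3/2}$ are at most $H^2$. So Theorem~\ref{thm:main} implies all five.
\end{remark}

\section{Conclusion and future work}

The smoothed analysis of these algorithms comes down to the identity \eqref{eq:frame}, the inequality \eqref{eq:squeeze} and the integral in Lemma~\ref{lem:shift}. The proof suggests two questions.

\medskip\noindent\textbf{1.} Our bound for the Krasnoselskii--Mann iteration is linear in $1/\rho$, while the bound for the plain Halpern iteration has exponent $3/2$. Is this exponent needed in the absence of restarts?

\medskip\noindent\textbf{2.} Lemma~\ref{lem:shift} does not involve games at all. Determinism is used for the size of the box and for the bound on the time needed to reach a cycle. For which stochastic games can hitting times take over these two roles?

\end{document}
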